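\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Elliptic face model with triangular boundary and\\
elliptic Pfaffians beyond the free-fermion point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the partition functions of the elliptic solid-on-solid model on a
triangle for an arbitrary crossing parameter $\eta$. For the OS boundary,
previously solved at $\eta=1/2$, the partition function of size $2n$ is an
explicit sum of at most $n$ elliptic Pfaffians. The number of terms is also at
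most the order of $2\eta$ modulo the periods. For a generic non-diagonal
$K$-matrix and any size, we obtain a sum of eight Pfaffians whose entries
contain a difference operator. We also prove that a formula by a single
Pfaffian times a product over pairs exists if and only if $2\eta$ is a period.
\end{abstract}

\section{Introduction}

Integrable lattice models on finite domains are a rich source of determinants
and Pfaffians. The basic example is the six-vertex model with domain wall
boundary, whose partition function was characterized by Korepin \cite{Ko} and
written as a determinant by Izergin \cite{Iz}. Tsuchiya \cite{Ts} and Kuperberg
\cite{Ku} treated other domains. One of them is a triangle with an off-diagonal
$K$-matrix along the diagonal, called the OS boundary, for which Kuperberg found
a Pfaffian. Behrend, Fischer and Koutschan \cite{BFK} and Garbali, de Gier, Mead
and Wheeler \cite{GGMW} extended this Pfaffian to the general $K$-matrix of the
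six-vertex model.

Less is known for the elliptic solid-on-solid (SOS) model \cite{Ba,ABF}. Its
domain wall partition function is an elliptic weight function \cite{PRS,Ro}.
Rosengren \cite{Ro} wrote it as a sum of determinants, with a bounded number of
terms at roots of unity, and as a sum of two Pfaffians at the supersymmetric
point \cite{Ro2}. For a reflecting end, Filali \cite{Fi} obtained one
determinant. For the triangle, Motegi \cite{Mo} proved that the partition
function with OS boundary is an elliptic Pfaffian at the free-fermion point
$\eta=1/2$. We know of no evaluation for other $\eta$ or other $K$-matrices.

In this paper we remove both restrictions. We use the general non-diagonal
$K$-matrix of Behrend and Pearce \cite{BP}, which has the off-diagonal matrix as
a limit, and prove the following.
\begin{itemize}
\item For the OS boundary and every $\eta$, the partition function of size $2n$
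is a sum of $p$ Pfaffians, where $p$ is the smaller of $n$ and the order of
$2\eta$ modulo the periods (Theorem \ref{thmOS}).
\item For a generic $K$-matrix, every $\eta$ and every size $N$, it is a sum of
eight Pfaffians with a difference operator in their entries. Hence it is a sum
of $8(\lfloor N/2\rfloor+1)$ ordinary Pfaffians (Theorem \ref{thmK}).
\item One would like to have a single Pfaffian times a product over pairs, as in
\cite{Ku,BFK,GGMW,Mo}. If $2\eta$ is a period, such a formula holds for every
$K$-matrix of the family. If it is not, no such formula exists for the OS
boundary or for a generic $K$-matrix, whatever the two-variable functions in it
are (Theorem \ref{thmsingle}).
\item If $\eta$ has infinite order, a sum with the prefactor of Theorem
\ref{thmOS} needs more than $n/2$ Pfaffians (Proposition \ref{proplower}).
\end{itemize}
The method is the Izergin--Korepin analysis. From Rosengren \cite{Ro} we borrow
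the idea of first multiplying the partition function by an auxiliary theta
function of the height and the sum of the spectral parameters. The role that
the Frobenius determinant has in his work is taken here by Okada's elliptic
Schur Pfaffian \cite{Ok}.

Section 2 collects facts on Pfaffians and theta functions, and Section 3 defines
the model. The Pfaffian formulas are proved in Section 4, and the number of
Pfaffians is studied in Section 5. Section 6 concludes. The Appendix proves an
interpolation formula used in Section 4.

\section{Preliminaries}

Let $X$ be a skew-symmetric $N\times N$ matrix and $y$ a vector of length $N$.
For even $N$ we put $\Pf(X;y)=\Pf X$. For odd $N$, $\Pf(X;y)$ is the Pfaffian of
the skew-symmetric matrix obtained by adding the entries $x_{i,N+1}=y_i$. The
empty Pfaffian is $1$. Besides the expansion along the first row, we use
\begin{equation}\label{pfsum}
\Pf(X+tY;y)=\sum_{I}\sgn(I)\,t^{|I|/2}\Pf(X_{I^c};y_{I^c})\Pf Y_I
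\end{equation}
for skew-symmetric $X,Y$ \cite{St}. Here $I$ runs over the subsets of
$\{1,\dots,N\}$ of even size, and $\sgn(I)$ is the sign of the permutation
listing $I^c$ and then $I$ in increasing order. We also use the identity
\cite{Kn}
\begin{equation}\label{knuth}
\Pf_{123456}\Pf_{12}=\Pf_{1234}\Pf_{1256}-\Pf_{1235}\Pf_{1246}+\Pf_{1236}\Pf_{1245}
\end{equation}
among principal sub-Pfaffians of a skew-symmetric matrix.

Fix $\tau$ with $\mathrm{Im}\,\tau>0$ and put $\Gamma=\Z+\tau\Z$. Let $[u]$ be
the odd Jacobi theta function with zero set $\Gamma$, normalized by $[u]\sim u$
as $u\to0$. Thus $[u+1]=-[u]$ and $[u+\tau]=-e^{-2\pi iu-\pi i\tau}[u]$. If
$2\omega=\alpha+\beta\tau$ with $\alpha,\beta\in\Z$, then
\begin{equation}\label{half}
[u-\omega]=\epsilon_\omega e^{2\pi i\beta u}[u+\omega],\qquad
\epsilon_\omega=(-1)^{\alpha+\beta+\alpha\beta}.
\end{equation}
By the \emph{half periods} we mean the four points $\omega$ with
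$\alpha,\beta\in\{0,1\}$. The letters $\alpha,\beta$ refer to the $\omega$ under
discussion.

A meromorphic function $f$ of period $1$ has \emph{exponent} $m$ if
$f(u+\tau)=e^{-2\pi im}f(u)$. It has \emph{type} $\gamma$ if
$f(u+\tau)=e^{-2\pi i(2u+\tau+\gamma)}f(u)$. The entire functions of type
$\gamma$ form a space $\Theta_\gamma$. The function
\[
\phi(u,b)=\frac{[u+b]}{[u][b]}
\]
has exponent $b$ in $u$ and residue $1$ at $u=0$. It satisfies
\begin{equation}\label{phi}
\phi(u,b)=\phi(b,u)=-\phi(-u,-b),\qquad \phi(u,b)\phi(u,-b)=\wp(u)-\wp(b).
\end{equation}
The following facts are classical.

\begin{proposition}\label{propell}
{\rm(a)} An entire function of exponent $m\notin\Gamma$ is zero.

{\rm(b)} Every element of $\Theta_\gamma$ is a constant multiple of
$[u+z][u+\gamma-z]$ for some $z$. In particular, it is zero if it vanishes at
two points $y_1,y_2$ with $y_1-y_2\notin\Gamma$ and
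$y_1+y_2+\gamma\notin\Gamma$.
\end{proposition}

Throughout, $U=u_1+\dots+u_N$ and $\prod_{i<j}$ runs over $1\le i<j\le N$.

\begin{proposition}[Okada]\label{propokada}
If $D\in\Theta_\gamma$ and $D(0)\ne0$, then
\[
\Pf\left(\frac{[u_j-u_i]}{[u_j+u_i]}\frac{D(u_i+u_j)}{D(0)};\frac{D(u_i)}{D(0)}\right)
=\frac{D(U)}{D(0)}\prod_{i<j}\frac{[u_j-u_i]}{[u_j+u_i]}.
\]
\end{proposition}

For even $N$ this is \cite[Theorem 1.1]{Ok}. The odd case follows by adding the
variable $u_{N+1}=0$.

\section{Elliptic face model}

We always assume that $\eta\notin\Gamma$ and $h\notin\Gamma+\eta\Z$. A
\emph{path} is a sequence $(a_0,\dots,a_N)$ of heights in $h+\eta\Z$ with
$a_k-a_{k-1}=\pm\eta$. Our operators act on the vector space with the paths as
a basis.

For $1\le k<N$, the operator $R_k(u)$ changes only $a_k$. Its matrix element
from $(a_{k-1},a_k,a_{k+1})=(a,b,c)$ to $(a,b',c)$ is
\begin{equation}\label{R}
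\begin{cases}
\phi(u,\eta), & c\ne a\ \ (\text{so that } b'=b),\\
\phi(u,-\varepsilon a), & c=a,\ b=b'=a+\varepsilon\eta,\\
\phi(\eta,\varepsilon a), & c=a,\ b=a+\varepsilon\eta,\ b'=a-\varepsilon\eta,
\end{cases}
\end{equation}
where $\varepsilon=\pm1$. These are the weights of the elliptic SOS model
\cite{Ba,ABF} in the gauge of \cite[Section 3]{Ro}, divided by a common factor.
They satisfy the Yang--Baxter relation
\begin{equation}\label{YB}
R_k(u)R_{k+1}(u+v)R_k(v)=R_{k+1}(v)R_k(u+v)R_{k+1}(u).
\end{equation}

The boundary has five parameters: a number $E$, and a number $g_\omega$ for each
half period. Put
\begin{gather}
\nu(u,b)=\sum_\omega g_\omega e^{-\pi i\beta b}\phi(u-\omega,b),\qquad
\rho(u)=E-\sum_\omega g_\omega^2\wp(u-\omega),\notag\\
\kappa(b)=\rho(u)+\nu(u,b)\nu(u,-b).\label{kappa}
\end{gather}
The function $\nu$ has exponent $b$ in $u$, and $\nu(-u,-b)=-\nu(u,b)$. The right
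side of \eqref{kappa} is therefore an even elliptic function of $u$. Its double
poles cancel, so it is indeed independent of $u$. Moreover
\begin{gather}
\nu(u,b+2)=\nu(u,b),\qquad \nu(u,b+2\tau)=e^{-4\pi iu}\nu(u,b),\label{nub}\\
\nu(u,2\omega+\delta)=\frac{\hat g_\omega e^{-2\pi i\beta u}}{\delta}+O(1),\qquad
\kappa(2\omega+\delta)=-\frac{\hat g_\omega^2}{\delta^2}+O(\delta^{-1}),\label{nupole}
\end{gather}
as $\delta\to0$, where
$\hat g_\omega=\sum_{\omega'}(-1)^{\alpha\beta'-\beta\alpha'}g_{\omega'}$. Thus
$\kappa(2y)$ is an elliptic function of $y$ with poles of order at most two at
the half periods.

The operator $K(u)$ changes only $a_0$. Its matrix element from
$(a_0,a_1)=(a,b)$ to $(a',b)$ is
\begin{equation}\label{K}
\begin{cases}
\nu(u,-\varepsilon b), & a=a'=b+\varepsilon\eta,\\
1, & a=b-\eta,\ a'=b+\eta,\\
\kappa(b), & a=b+\eta,\ a'=b-\eta.
\end{cases}
\end{equation}
Up to gauge and normalization, this is the general non-diagonal solution of the
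reflection equation found in \cite[Section 4.3]{BP}. The parameter $\sigma$ of
that paper corresponds to a zero of $\rho$. The function $\nu$ also occurs in
the $K$-operators of Komori and Hikami \cite{KH}.

The \emph{OS boundary} is the case where all $g_\omega=0$ and $E=1$. Then
$\nu=0$, $\rho=\kappa=1$, and $K$ is the matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ of \cite{Ku,Mo}. We
verify the reflection equation in our conventions, which cover this case.

\begin{proposition}\label{propRE}
We have $R_k(u)R_k(-u)=\wp(\eta)-\wp(u)$, $K(u)K(-u)=\rho(u)$ and
\begin{equation}\label{RE}
R_1(u-v)K(u)R_1(u+v)K(v)=K(v)R_1(u+v)K(u)R_1(u-v).
\end{equation}
\end{proposition}

\begin{proof}
The first two relations are $2\times2$ computations with \eqref{phi} and
\eqref{kappa}. Inspection of the cases shows that the matrix elements \eqref{R}
and \eqref{K} have the respective exponents
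\begin{equation}\label{expo}
\frac{a^2+c^2-b^2-b'^2}{4\eta}+\frac\eta2,\qquad
\frac{2b^2-a^2-a'^2}{4\eta}+\frac\eta2 .
\end{equation}
Consider the matrix element of either side of \eqref{RE} from $(a,b,c)$ to
$(a',b',c)$ as a function of $u$. Adding \eqref{expo}, we find that it has
exponent $(2c^2-b^2-b'^2)/(4\eta)+3\eta/2$. This equals $\eta$ or $\eta\pm c$,
and so is not in $\Gamma$. By Proposition \ref{propell}(a), it suffices to
compare residues.

The residue of $R_1(u)$ at $0$ is the identity. Hence both sides have residue
$K(v)R_1(2v)K(v)$ at $u=v$ and $\rho(v)R_1(-2v)$ at $u=-v$.

At a half period $\omega$, let $Q_k$ be the diagonal operator
$e^{-\pi i\beta a_k^2/(2\eta)}$. By \eqref{expo}, the residue $K_\omega$ of
$K(u)$ is a scalar multiple of $Q_1Q_0^{-1}$, and $R_1(v+\omega)$ is a scalar
multiple of $Q_0Q_2Q_1^{-1}R_1(v-\omega)Q_1^{-1}$. Since $Q_0$ and $Q_2$ commute
with $R_1$, the first relation of the proposition shows that
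\[
R_1(\omega-v)K_\omega R_1(\omega+v)\quad\text{and}\quad
R_1(\omega+v)K_\omega R_1(\omega-v)
\]
are the same multiple of $Q_2Q_1^{-1}$. This operator commutes with $K(v)$, so
the residues at $\omega$ agree.
\end{proof}

\section{Partition functions with triangular boundary}

Let $\Omega$ be the path $(h,h+\eta,\dots,h+N\eta)$. Define
\begin{gather*}
T_i=R_{N-i}(u_i+u_N)\cdots R_2(u_i+u_{i+2})R_1(u_i+u_{i+1})K(u_i),\\
Z_N(u_1,\dots,u_N|h)=\langle\Omega|T_N\cdots T_1|\Omega\rangle .
\end{gather*}
Equivalently, $Z_N$ is a sum over arrays of heights $(a_{ij})_{0\le i\le j\le N}$
with $a_{0j}=h+j\eta$ and $a_{iN}=h+(N-i)\eta$, in which horizontal and vertical
neighbours differ by $\pm\eta$. For $1\le i<j\le N$, the face $(i,j)$
contributes \eqref{R} with $u=u_i+u_j$ and
\[
(a,b,b',c)=(a_{i,j-1},\,a_{i-1,j-1},\,a_{ij},\,a_{i-1,j}).
\]
The $i$th boundary triangle contributes \eqref{K} with $u=u_i$ and
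$(a,a',b)=(a_{i-1,i-1},a_{ii},a_{i-1,i})$. For example, $Z_0=1$,
$Z_1=\nu(u_1,h+\eta)$ and
\begin{equation}\label{Z2}
Z_2=\nu(u_1,h+\eta)\nu(u_2,h+\eta)\phi(u_1+u_2,\eta)
+\kappa(h+\eta)\phi(u_1+u_2,h+2\eta).
\end{equation}

We begin with the properties needed for the Izergin--Korepin analysis.

\begin{proposition}\label{propKo}
The partition functions have the following properties. Properties {\rm(1)} and
{\rm(2)}, together with $Z_0=1$, determine them.
\begin{enumerate}
\item[\rm(1)] $Z_N$ is symmetric. As a function of $u_1$ it has exponent
$h+N\eta$. Modulo $\Gamma$, its only possible poles are simple poles at
$-u_2,\dots,-u_N$ and at the half periods.
\item[\rm(2)] The residues are
\begin{align}
\Res_{u_1=-u_2}Z_N&=\rho(u_2)\prod_{j=3}^N\phi(u_j-u_2,\eta)\phi(u_j+u_2,\eta)\;
Z_{N-2}(u_3,\dots,u_N|h),\label{rec1}\\
\Res_{u_1=\omega}Z_N&=g_\omega e^{-\pi i\beta(h+\eta)}\prod_{j=2}^N\phi(u_j+\omega,\eta)\;
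Z_{N-1}(u_2,\dots,u_N|h).\label{rec2}
\end{align}
\item[\rm(3)] For $N\ge2$,
\begin{equation}\label{rec3}
Z_N\big|_{u_1=-u_2-\eta}=-\frac{\kappa(h+\eta)[h+\eta]}{[\eta]^{2N-3}[h+2\eta]}\,
Z_{N-2}(u_3,\dots,u_N|h+2\eta).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The uniqueness follows from Proposition \ref{propell}(a) by induction on $N$.

For the symmetry we use the usual railroad argument, in Cherednik's form
\cite{Ch}. Let the group of signed permutations act on $(y_1,\dots,y_N)$. Attach
$K(y_1)$ to the sign change of $y_1$, and $R_k(y_{k+1}-y_k)$ to the transposition
$s_k$. Equations \eqref{YB} and \eqref{RE} are the braid relations, so the
product of operators along a reduced word depends only on the group element. Now
$T_N\cdots T_1$ comes from a reduced word for
$\sigma\colon(u_1,\dots,u_N)\mapsto(-u_N,\dots,-u_1)$. The element
$\sigma s_k=s_{N-k}\sigma$ is longer than $\sigma$. Hence
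\[
(T_N\cdots T_1)\big|_{u_k\leftrightarrow u_{k+1}}\,R_k(u_{k+1}-u_k)
=R_{N-k}(u_{k+1}-u_k)\,T_N\cdots T_1 .
\]
Both $R$-operators multiply $|\Omega\rangle$ and $\langle\Omega|$ by
$\phi(u_{k+1}-u_k,\eta)$, and the symmetry follows.

The variable $u_1$ occurs only in the first row, which gives the claim about the
poles. The sum of \eqref{expo} along that row telescopes to
\[
\frac{a_{01}^2-a_{00}^2+a_{0N}^2-a_{1N}^2}{4\eta}+\frac{N\eta}2=h+N\eta .
\]

In the residue at $u_1=-u_2$, the factor $R_1(u_1+u_2)$ of $T_1$ becomes the
identity. Since $K$ commutes with $R_k$ for $k\ge2$, the two $K$-operators in
$T_2T_1$ combine to $K(u_2)K(-u_2)=\rho(u_2)$. The other factors of $T_2T_1$ act
on $|\Omega\rangle$ by scalars, and we get \eqref{rec1}.

Only the diagonal elements of $K(u_1)$ have a pole at $\omega$. So in the
residue at $u_1=\omega$ we have $a_{11}=h$, which forces $a_{1j}=h+(j-1)\eta$.
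This gives \eqref{rec2}.

For (3) we may, by symmetry, take $u_1+u_N=-\eta$ instead. As
$\phi(-\eta,\eta)=0$, the face $(1,N)$ forces $a_{1,N-1}=h+N\eta$, and its weight
is $\phi(-\eta,h+N\eta)$. It follows that
\[
a_{1j}=h+(j+1)\eta,\qquad a_{i,N-1}=h+(N+1-i)\eta\qquad(1\le i,j\le N-1).
\]
The first and last triangles give $\kappa(h+\eta)$. The other faces of the first
row and last column give
\[
\prod_{j=2}^{N-1}\phi(\eta,-h-j\eta)\phi(\eta,h+j\eta)
=\frac{[h+\eta][h+N\eta]}{[\eta]^{2N-4}[h+2\eta][h+(N-1)\eta]} .
\]
What remains is the triangle of size $N-2$ with corner height $h+2\eta$.
Multiplying these factors gives \eqref{rec3}.
\end{proof}

It is sometimes convenient to use $Y_N=Z_N\prod_{i<j}[\eta][u_i+u_j]$, which is
entire for the OS boundary. For this boundary and $\eta=1/2$, Proposition
\ref{propKo} reduces to the characterization in \cite[Proposition 4.1]{Mo}. So
$Y_{2n}$ is then the function $P_{2n}$ of \cite{Mo}, up to the normalization of
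$[u]$.

We now turn the recursions into ones that Pfaffians can satisfy. Write
$h=2x-\eta$. For $D\in\Theta_\gamma$ define
\begin{equation}\label{G}
G_N^D(u_1,\dots,u_N|x)=D(U-x)\prod_{i<j}\frac{[\eta][u_j-u_i]}{[u_i+u_j+\eta]}\;
Z_N(u_1,\dots,u_N|2x-\eta).
\end{equation}
Define also $D_\omega(y)=e^{2\pi i\beta y}D(y+\omega)$, which again lies in
$\Theta_\gamma$, and the difference operator
\begin{equation}\label{S}
(\cS f)(x)=\kappa(2x)\frac{[2x]}{[2x+\eta]}\,f(x+\eta).
\end{equation}

\begin{proposition}\label{propG}
$G_N^D$ is antisymmetric and has type $\gamma$ in $u_1$. Modulo $\Gamma$, its only
possible poles in $u_1$ are simple poles at $-u_j$ and $-u_j-\eta$ $(j\ge2)$ and
at the half periods. The residues are
\begin{align}
\Res_{u_1=-u_2}G_N^D&=[2u_2]\,\rho(u_2)\,G_{N-2}^D(u_3,\dots,u_N|x),\label{G1}\\
\Res_{u_1=\omega}G_N^D&=g_\omega\epsilon_\omega^{N-1}\,G_{N-1}^{D_\omega}(u_2,\dots,u_N|x),\label{G2}\\
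\Res_{u_1=-u_2-\eta}G_N^D&=-[2u_2+\eta]\,(\cS G_{N-2}^D)(u_3,\dots,u_N|x).\label{G3}
\end{align}
For $N\ge3$, a function with these properties is determined by the right sides
of \eqref{G1}--\eqref{G3}.
\end{proposition}

\begin{proof}
Under $u_1\mapsto u_1+\tau$, the three factors in \eqref{G} are multiplied by
$e^{-2\pi im}$, where $m$ is respectively
\[
2U-2x+\tau+\gamma,\qquad -2(U-u_1)-(N-1)\eta,\qquad 2x+(N-1)\eta .
\]
These add up to $2u_1+\tau+\gamma$.

At $u_1=-u_2$ we have $[u_j-u_1][u_j-u_2]=[u_j+u_2][u_j+u_1]$. So the factors of
\eqref{G} that link $u_1,u_2$ to $u_j$ cancel the $j$th factor in \eqref{rec1},
which gives \eqref{G1}. At $u_1=-u_2-\eta$ the same factors equal $[\eta]^2$, and
\eqref{rec3} gives \eqref{G3}. Finally, \eqref{rec2} leads to the factor
$g_\omega e^{-2\pi i\beta x}\prod_{j\ge2}[u_j-\omega]/[u_j+\omega]$, and
\eqref{half} gives \eqref{G2}.

By antisymmetry, the difference of two functions with these properties has no
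poles in $u_1$. It thus lies in $\Theta_\gamma$, and it vanishes at $u_1=u_2$ and
$u_1=u_3$. By Proposition \ref{propell}(b) it is zero.
\end{proof}

Our first result is the evaluation for the OS boundary.

\begin{theorem}\label{thmOS}
Take the OS boundary and $n\ge1$. Let $p$ be the smaller of $n$ and the order of
$2\eta$ in $\C/\Gamma$, which may be infinite. For a parameter $z$ put
\begin{gather*}
m_k=\prod_{j=1}^k\frac{[h+(2j-1)\eta]}{[h+2j\eta]},\qquad
d_k(s)=[s+z-k\eta][s+z+(p-k)\eta],\\
C=\frac{m_pd_p(0)}{d_0(0)},\qquad \mu(t)=\sum_{k=0}^{p-1}t^{-k}m_kd_k(0),\\
M(u,v;t)=\frac{[\eta][v-u]}{[u+v+\eta]}\sum_{k=0}^{p-1}t^{-k}m_k\,d_k(u+v)\,
\phi\big(u+v,h+(2k+2)\eta\big).
\end{gather*}
Then, for generic $z$,
\begin{equation}\label{mainOS}
Z_{2n}=\frac1{p\,d_0(U)}\prod_{i<j}\frac{[u_i+u_j+\eta]}{[\eta][u_j-u_i]}
\sum_{t^p=C}\mu(t)^{1-n}\Pf\big(M(u_i,u_j;t)\big)_{1\le i,j\le2n}.
\end{equation}
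\end{theorem}

\begin{proof}
We first check that $\mu(t)\ne0$ for generic $z$. We have
$C=m_p[z-p\eta]/[z+p\eta]$. If $2p\eta\notin\Gamma$, then $C$ has a simple zero
in $z$. So $t^p-C$ is irreducible over the field of meromorphic functions of
$z$, and it is coprime to the nonzero polynomial $t^{p-1}\mu(t)$ of smaller
degree.

If $2p\eta=\alpha+\beta\tau\in\Gamma$, then $p$ is the order of $2\eta$, so
$\gcd(\alpha,\beta,p)=1$. By \eqref{half}, each root $t$ is a constant times
$e^{2\pi i\beta z/p}$. The $k$th term of $\mu(t)$ divided by the zeroth is
multiplied by $e^{-2\pi i\beta k/p}$ under $z\mapsto z+1$ and by
$e^{2\pi i\alpha k/p}$ under $z\mapsto z+\tau$. These $p$ characters are
distinct, so the terms are linearly independent.

Now fix $x=(h+\eta)/2$, take $D(y)=d_0(y+x)$, and write $G_N^{(k)}$ for the value
of $\cS^kG_N^D$ at this $x$. By \eqref{Z2},
\[
G_0^{(k)}=m_kd_k(0),\qquad
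G_2^{(k)}=\frac{[\eta][u_2-u_1]}{[u_1+u_2+\eta]}\,m_kd_k(u_1+u_2)\,
\phi\big(u_1+u_2,h+(2k+2)\eta\big).
\]
Thus $\mu=\sum_{k<p}t^{-k}G_0^{(k)}$ and $M=\sum_{k<p}t^{-k}G_2^{(k)}$. We claim
that
\begin{equation}\label{period}
G_{2l}^{(k+p)}=C\,G_{2l}^{(k)}\qquad\text{for } l\in\{0,1\},\ k\ge0,\ k+p+l\le n.
\end{equation}
If $p=n$, this is the definition of $C$. Otherwise
$2p\eta=\alpha+\beta\tau\in\Gamma$, and quasi-periodicity gives
\[
\frac{m_{k+p}}{m_k}=m_pe^{2\pi i\beta k\eta},\qquad
\frac{d_{k+p}(s)}{d_k(s)}=\frac{d_p(0)}{d_0(0)}e^{2\pi i\beta(s-k\eta)},\qquad
\frac{\phi(s,b+2p\eta)}{\phi(s,b)}=e^{-2\pi i\beta s}.
\]
This proves \eqref{period}.

Let $t^p=C$. By \eqref{G1}, \eqref{G3} and $G_0^{(p)}=t^pG_0^{(0)}$,
\begin{equation}\label{resM}
\Res_{u=-v}M(u,v;t)=[2v]\,\mu(t),\qquad
\Res_{u=-v-\eta}M(u,v;t)=-[2v+\eta]\,t\,\mu(t).
\end{equation}
We show by induction on $l$ that, for $k+l\le n$,
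\begin{equation}\label{indOS}
G_{2l}^{(k)}=\frac1p\sum_{t^p=C}t^k\mu(t)^{1-l}\Pf\big(M(u_i,u_j;t)\big)_{1\le i,j\le2l}.
\end{equation}
For $l=0,1$ this is finite Fourier inversion combined with \eqref{period}.

Let $l\ge2$, and call the right side $F_{l,k}$. It is antisymmetric and has type
$\gamma$ in $u_1$, with at most simple poles at $-u_j$ and $-u_j-\eta$. Expand the
Pfaffians along the first row and use \eqref{resM}. The residues of $F_{l,k}$ at
$u_1=-u_2$ and $u_1=-u_2-\eta$ are then $[2u_2]F_{l-1,k}$ and
$-[2u_2+\eta]F_{l-1,k+1}$, in the variables $u_3,\dots,u_{2l}$. By induction
these are the residues of $G_{2l}^{(k)}$. As in the proof of Proposition
\ref{propG}, the difference of the two sides is therefore zero. The case $l=n$,
$k=0$ of \eqref{indOS} is \eqref{mainOS}.
\end{proof}

At $\eta=1/2$ we have $p=1$. Comparing \eqref{mainOS} with
\cite[Theorem 4.2]{Mo}, we obtain an identity between two elliptic Pfaffians
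which contains a free parameter. With $d(s)=[s+z][s+z+1/2]$ and $N=2n$, it reads
\begin{multline*}
\prod_{i<j}\frac{[u_j-u_i+1/2]}{[u_i+u_j+1/2]}\,
\Pf\left(\frac{[u_j-u_i][u_i+u_j+h]}{[u_i+u_j][u_j-u_i+1/2]}\right)\\
=\frac{d(0)^{1-n}}{d(U)}
\Pf\left(\frac{[u_j-u_i][u_i+u_j+h]\,d(u_i+u_j)}{[u_i+u_j][u_i+u_j+1/2]}\right).
\end{multline*}

We turn to the general $K$-matrix. Call $K$ \emph{generic} if $\kappa(2y)$ has
eight distinct zeros $\xi_1,\dots,\xi_8$ modulo $\Gamma$, and
$2\xi_r+\eta\notin\Gamma$ for all $r$. By \eqref{nupole}, this holds for all but
finitely many $E$ whenever no $\hat g_\omega$ vanishes. Since $Z_N$ is a
polynomial in the $g_\omega$ and $E$, every other case is a limit of generic
ones.

Choose $z_1,z_2\notin\Gamma$ with $\eta+z_1\notin\Gamma$, and put
$\gamma=\eta+z_1+z_2$. Define
\begin{gather*}
\psi(s)=\frac{[s+z_1][s+z_2]}{[s][z_1][z_2]},\qquad B(u,v)=[u-v]\,\psi(u+v+\eta),\\
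c_r(x)=-\frac{\kappa(2x)\,[2x]\,[x+\xi_r+\eta]\,\psi(\xi_r-x)}
{2\kappa'(2\xi_r)\,[2\xi_r]\,[2x+\eta]} .
\end{gather*}
The next lemma is proved in the Appendix.

\begin{lemma}\label{leminter}
Let $K$ be generic and $D\in\Theta_\gamma$. Let $f(x)$ be $G_0^D(x)$, or
$G_1^D(u_1|x)$, or $G_2^D(u_1,u_2|x)$ with $u_1+u_2=-\eta-z_1$. Then
$f(x)=\sum_{r=1}^8c_r(x)f(\xi_r)$.
\end{lemma}

\begin{theorem}\label{thmK}
Let $K$ be generic, and let $D\in\Theta_\gamma$ satisfy $D(-\xi_r)\ne0$ for all
$r$. Put
\[
A_r(u,v)=\nu(u,2\xi_r)\nu(v,2\xi_r)\frac{[v-u]}{[u+v]}\frac{D(u+v-\xi_r)}{D(-\xi_r)},\qquad
y_r(u)=\nu(u,2\xi_r)\frac{D(u-\xi_r)}{D(-\xi_r)} .
\]
Then, for every $N\ge0$ and $h=2x-\eta$,
\begin{multline}\label{mainK}
Z_N=\frac1{D(U-x)}\prod_{i<j}\frac{[u_i+u_j+\eta]}{[\eta][u_j-u_i]}\\
\times\sum_{r=1}^8D(-\xi_r)\,
\Pf\big(A_r(u_i,u_j)+B(u_i,u_j)\,\cS\,;\,y_r(u_i)\big)\,c_r(x).
\end{multline}
\end{theorem}

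The functions $A_r$, $B$ and $y_r$ do not depend on $x$. So each Pfaffian in
\eqref{mainK} is a polynomial $F(\cS)$ of degree at most $n=\lfloor N/2\rfloor$,
which acts on $c_r$. Since
\[
F(\cS)\,c_r=\frac1{n+1}\sum_{t^{n+1}=1}F(t)\sum_{k=0}^nt^{-k}\cS^kc_r ,
\]
the partition function is an explicit combination of $8(n+1)$ ordinary
Pfaffians.

\begin{proof}
For any $D\in\Theta_\gamma$ put
\begin{gather*}
L_{r}^D(u_1,\dots,u_N)=D(U-\xi_r)\prod_{i=1}^N\nu(u_i,2\xi_r)
\prod_{i<j}\frac{[u_j-u_i]}{[u_j+u_i]},\\
F_N^D=\sum_{r=1}^8\sum_I\sgn(I)\,L_r^D(u_{I^c})\,
\Pf\big(B(u_i,u_j)\big)_{i,j\in I}\;(\cS^{|I|/2}c_r)(x),
\end{gather*}
with $I$ as in \eqref{pfsum}. By \eqref{pfsum} and Proposition \ref{propokada},
applied to $D(\,\cdot-\xi_r)$, the sum in \eqref{mainK} equals $F_N^D$. We prove
that $F_N^D=G_N^D$ for all $D\in\Theta_\gamma$.

Both $L_r^D$ and $B$ are antisymmetric and have type $\gamma$ in each variable.
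Hence the same is true of $F_N^D$. The poles of $L_r^D$ in $u_1$ are at $-u_j$
and at the half periods. The functions $L_r^D$ satisfy \eqref{G1}, because
\[
\nu(-u,2\xi_r)\nu(u,2\xi_r)=\rho(u)-\kappa(2\xi_r)=\rho(u).
\]
They satisfy \eqref{G2} by \eqref{half}. The only pole of $B(u,v)$ is at
$u=-v-\eta$, with residue $-[2v+\eta]$.

It follows that the pole of $F_N^D$ at $u_1=-u_2$ comes from the terms with
$1,2\notin I$. The pole at $u_1=\omega$ comes from those with $1\notin I$, and the
pole at $u_1=-u_2-\eta$ from those with $1,2\in I$. In each case, deleting the
indicated indices leaves $\sgn(I)$ unchanged. In the second case
$\epsilon_\omega^{|I^c|-1}=\epsilon_\omega^{N-1}$, as $|I|$ is even. In the third
case the deletion splits off one factor $\cS$. So the $F_N^D$ satisfy
\eqref{G1}--\eqref{G3}. By Proposition \ref{propG} and induction, only the cases
$N\le2$ remain.

For $N\le2$, the formulas for $Z_0,Z_1,Z_2$ and $\kappa(2\xi_r)=0$ show that
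$L_r^D$ is the value of $G_N^D$ at $x=\xi_r$. The cases $N=0,1$ are then Lemma
\ref{leminter}. For $N=2$ the residues of the two sides now agree, so
$F_2^D-G_2^D$ lies in $\Theta_\gamma$ as a function of $u_1$. It vanishes at
$u_1=u_2$. At $u_1=-u_2-\eta-z_1$ we have $B(u_1,u_2)=0$, so it vanishes there
too, by Lemma \ref{leminter}. The sum of these two points and $\gamma$ is
$z_2\notin\Gamma$. Proposition \ref{propell}(b) gives $F_2^D=G_2^D$.
\end{proof}

\section{The number of Pfaffians}

The formulas of \cite{Ku,BFK,GGMW,Mo} all have the shape
\begin{equation}\label{shape}
Z_{2n}=e_n\prod_{i<j}w(u_i,u_j)\,\Pf\big(M(u_i,u_j)\big)_{1\le i,j\le2n},
\end{equation}
with constants $e_n$ and antisymmetric meromorphic functions $w,M$ on $\C^2$
that do not depend on $n$. We determine when the elliptic model has such a
formula. We allow $e_n$, $w$ and $M$ to depend in any way on $h,\eta,\tau$ and
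the boundary parameters.

\begin{theorem}\label{thmsingle}
{\rm(a)} Suppose that $2\eta=\alpha_0+\beta_0\tau\in\Gamma$, and put
$w(u,v)=e^{-2\pi i\beta_0u}\phi(v-u,\eta)$. Then, for all $g_\omega$ and $E$ and
every $N$,
\begin{equation}\label{single}
Z_N=\prod_{i<j}w(u_i,u_j)\,
\Pf\left(\frac{Z_2(u_i,u_j|h)}{w(u_i,u_j)};Z_1(u_i|h)\right).
\end{equation}

{\rm(b)} Suppose that $2\eta\notin\Gamma$. For the OS boundary, no choice of
$e_n,w,M$ makes \eqref{shape} true for $n=1,2,3$. The same holds for all
$(g_\omega,E)$ outside a proper algebraic subset of $\C^5$.
\end{theorem}

For $\eta=1/2$ and the OS boundary, part (a) is \cite[Theorem 4.2]{Mo}. Our proof
of (a) follows the one given there, with the poles at the half periods added.

\begin{proof}
(a) We check that the right side has properties (1) and (2) of Proposition
\ref{propKo}. We have $\phi(s,-\eta)=e^{2\pi i\beta_0s}\phi(s,\eta)$. So $w$ is
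antisymmetric and has exponent $\eta$ in each variable. The right side of
\eqref{single} is thus symmetric.

Expand it as a sum over matchings. Each term has a factor $Z_2$ for each matched
pair, a factor $w$ for each other pair, and a factor $Z_1$ for the unmatched
index if $N$ is odd. So it has exponent $h+N\eta$ in $u_1$. The possible simple
pole at $u_1=u_j$ is absent by symmetry. Equation \eqref{rec1} follows from its
case $N=2$ and
$w(-u_2,u_j)w(u_2,u_j)=\phi(u_j+u_2,\eta)\phi(u_j-u_2,\eta)$.

For \eqref{rec2}, note that $\phi(v+\omega,\eta)=s\,w(\omega,v)$, where
$s=(-1)^{\alpha\beta_0-\beta\alpha_0}$. The residue at $u_1=\omega$ of the first
row of the matrix in \eqref{single} is therefore
$g_\omega e^{-\pi i\beta(h+\eta)}$ times
\[
\big(0,\ sZ_1(u_2|h),\ \dots,\ sZ_1(u_N|h)\big),
\]
followed by an entry $1$ if $N$ is odd. Consider the Pfaffian with this vector as
first row. For even $N$, it is $s$ times the bordered Pfaffian in
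$u_2,\dots,u_N$. For odd $N$, add $s$ times the last row and column to the first
row and column. This leaves the unbordered Pfaffian in $u_2,\dots,u_N$. Since
$\prod_{j\ge2}w(\omega,u_j)=s^{N-1}\prod_{j\ge2}\phi(u_j+\omega,\eta)$, we obtain
\eqref{rec2} in both cases.

(b) Absorbing a factor into $w$, we may replace $Z_{2n}$ by $Y_{2n}$ in
\eqref{shape}. For $v=(v_1,v_2)$ and $y=(y_1,\dots,y_4)$ put
\begin{align*}
F_0&=Y_6(v,y)\,Y_2(v), & F_1&=Y_4(v,y_1,y_2)\,Y_4(v,y_3,y_4),\\
F_2&=Y_4(v,y_1,y_3)\,Y_4(v,y_2,y_4), & F_3&=Y_4(v,y_1,y_4)\,Y_4(v,y_2,y_3).
\end{align*}
Suppose that \eqref{shape} holds for $n\le3$, and write $w_{ij}=w(y_i,y_j)$. Then
\eqref{knuth} gives
\[
e_2^2F_0=e_1e_3\big(w_{13}w_{14}w_{23}w_{24}F_1-w_{12}w_{14}w_{23}w_{34}F_2
+w_{12}w_{13}w_{24}w_{34}F_3\big).
\]
If $e_2=0$, then $F_1=0$. In any case $F_0,\dots,F_3$ are linearly dependent
functions of $v$ for generic $y$. Hence
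\[
\Delta=\det\big(F_k(v^{(l)},y)\big)_{0\le k,l\le3}
\]
vanishes identically in $v^{(0)},\dots,v^{(3)}$ and $y$. We show that it does not
for the OS boundary. As $\Delta$ is a polynomial in the $g_\omega$ and $E$, this
proves both claims.

For the OS boundary $\Delta$ is entire, so it is enough to find one $y$ for which
the $F_k$ are linearly independent. Put $H=h+2\eta$. We have
$Y_2(u,v)=[\eta][u+v+H]/[H]$, and \eqref{rec1} and \eqref{rec3} become
\begin{align}
Y_N(a,-a,u_3,\dots|h)&=[\eta]\prod_{j\ge3}[u_j+a+\eta][u_j-a+\eta]\;
Y_{N-2}(u_3,\dots|h),\label{Y1}\\
Y_N(a,-a-\eta,u_3,\dots|h)&=\frac{[\eta][h+\eta]}{[H]}\prod_{j\ge3}[u_j+a][u_j-a-\eta]\;
Y_{N-2}(u_3,\dots|H).\label{Y2}
\end{align}
Take $y=(a,-a-\eta,b,-b-\eta)$ with $a,b$ generic. Write $V=v_1+v_2$ and
$\Pi=\prod_{i=1}^2\prod_{j=1}^4[v_i+y_j]$. By \eqref{Y2}, up to nonzero factors
independent of $v$,
\[
F_0=\Pi\,[V+H][V+H+4\eta],\qquad F_1=\Pi\,[V+H+2\eta]^2 .
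\]
As $2\eta\notin\Gamma$, these two functions are linearly independent. Both vanish
when $v_1=-a$.

Now take $v=(-a,-b-H)$. By \eqref{Y1}, $Y_4(v,a,b)$ has the factor
$Y_2(-b-H,b)=0$, so $F_2=0$. Consider the two factors of
\[
F_3=Y_4(v,a,-b-\eta)\,Y_4(v,-a-\eta,b).
\]
By \eqref{Y1}, the first is a product of theta functions that are nonzero for
generic $a,b$. At $b=a+\eta$, equation \eqref{Y1} evaluates the second as
\[
\frac{[\eta]^2}{[H]}\,[2\eta]\,[-2a]\,[\eta-H]\,[\eta-H-2b]\,[-a-b],
\]
which is nonzero for generic $a$. So $F_3\ne0$ at this $v$ for generic $a,b$,
while $F_0=F_1=F_2=0$.

The substitution $b\mapsto-b-\eta$ exchanges $F_2$ and $F_3$. It gives a point
$v$ at which only $F_2$ is nonzero. Hence a linear relation can involve neither
$F_2$ nor $F_3$, and so it is trivial.
\end{proof}

For the prefactor used in Theorem \ref{thmOS}, a bounded number of Pfaffians is
not enough either.

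\begin{proposition}\label{proplower}
Take the OS boundary, and let $\eta$ have infinite order in $\C/\Gamma$. Fix
$n\ge1$ and $0\ne D\in\Theta_\gamma$, and let $x$ be generic. Suppose that
\[
G_{2n}^D(u_1,\dots,u_{2n}|x)=\sum_{l=1}^r\Pf\big(M_l(u_i,u_j)\big)_{1\le i,j\le2n},
\]
where the $M_l(u,v)$ are antisymmetric and meromorphic, with poles of order at
most one along $u+v=0$ and $u+v=-\eta$. Then $r>n/2$.
\end{proposition}

\begin{proof}
Write the residues of $M_l(u,v)$ at $u=-v$ and $u=-v-\eta$ as $[2v]\lambda_l(v)$
and $-[2v+\eta]\tilde\lambda_l(v)$. Take the residue at $u_{2i-1}=-u_{2i}$ for
$n-k$ values of $i$, and at $u_{2i-1}=-u_{2i}-\eta$ for the other $k$ values.
Then set all $u_{2i}$ equal to one generic $v$. By \eqref{G1} and \eqref{G3},
\[
(\cS^kG_0^D)(x)=\sum_{l=1}^r\lambda_l(v)^{n-k}\,\tilde\lambda_l(v)^k,\qquad 0\le k\le n .
\]
So the Hankel matrix $(\cS^{i+j}G_0^D)_{0\le i,j\le m}$, where
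$m=\lfloor n/2\rfloor$, has rank at most $r$. It remains to show that its
determinant is not identically zero in $x$.

The functions $f_j=\cS^jG_0^D/G_0^D$ are elliptic in $x$, and
$(\cS^{i+j}G_0^D)(x)=(\cS^iG_0^D)(x)\,f_j(x+i\eta)$. Suppose that
$\det(f_j(x+i\eta))$ vanishes identically. By Casorati's criterion, the
difference analogue of the Wronskian criterion, $f_0,\dots,f_m$ are then linearly
dependent over the field of elliptic functions with the additional period $\eta$.
This field is $\C$, because $\eta$ has infinite order.

On the other hand,
\[
(\cS^jG_0^D)(x)=D(-x-j\eta)\prod_{k=0}^{j-1}\frac{[2x+2k\eta]}{[2x+(2k+1)\eta]} .
\]
For $j\ge1$, this has a pole at two or more of the four points of $\C/\Gamma$
where $2x+(2j-1)\eta\in\Gamma$. The functions $\cS^iG_0^D$ with $i<j$ are regular
there. So the $f_j$ are linearly independent over $\C$, a contradiction.
\end{proof}

\section{Conclusion}

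We evaluated the triangular partition functions of the elliptic SOS model for
every crossing parameter, both for the OS boundary and for a generic
non-diagonal $K$-matrix. The single Pfaffian of the free-fermion point extends to
all the $K$-matrices \eqref{K}. It does not extend, in the shape \eqref{shape},
to any $\eta$ with $2\eta\notin\Gamma$, where sums of Pfaffians take its place.

We have not determined the least number of terms. For the OS boundary, generic
parameters and the prefactor in \eqref{mainOS}, it lies between
$\lfloor n/2\rfloor+1$ and $n$. We also do not know whether the factor eight in
Theorem \ref{thmK} can be removed. It would be interesting to treat the other
domains of \cite{Ku} by the same method.

\appendix
\section{Appendix: Proof of Lemma \ref{leminter}}

Let $x$ and the $u_i$ be generic, subject to the condition in the lemma. Put
\[
k(y)=\frac{[2x]\,[x+y+\eta]\,\psi(y-x)}{[2x+\eta]\,[2y]},\qquad
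\Phi(y)=\frac{f(y)\,k(y)}{\kappa(2y)} .
\]
Up to a factor independent of $y$, the three functions $f(y)$ are $D(-y)$,
$D(u_1-y)\nu(u_1,2y)$ and
\begin{equation}\label{f2}
D(U-y)\big(\nu(u_1,2y)\nu(u_2,2y)\phi(U,\eta)+\kappa(2y)\phi(U,2y+\eta)\big),
\qquad U=-\eta-z_1 .
\end{equation}
By \eqref{nub}, each of them has type $-\gamma$. So has $1/k$, and therefore
$\Phi$ is elliptic. Its residue at $y=x$ is $f(x)/\kappa(2x)$, and its residue at
$y=\xi_r$ is $-c_r(x)f(\xi_r)/\kappa(2x)$. We must show that the other residues
add up to zero.

At a half period, $\kappa(2y)$ has a double pole, since it has eight zeros. The
function $k$ has a simple pole there, and $f$ has at most a simple pole. For
\eqref{f2} this holds because the double poles cancel, by \eqref{nupole} and
$\phi(U,2\omega+\eta)=e^{-2\pi i\beta U}\phi(U,\eta)$. Thus $\Phi$ is regular at
the half periods. This settles the first two cases.

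In the third case there are four more poles, at $2y+\eta\in\Gamma$. They come
from the second term of \eqref{f2}. Put $y=s-\eta/2$ and $X=x+\eta/2$, so that
these poles are at the half periods $s=\omega$. The contribution of that term to
$\Phi$ is a constant multiple of $\Phi_0(s)\chi(s)$, where
\begin{align*}
\Phi_0(s)&=\frac{D(-s-\eta/2-z_1)\,[s+X-z_1]\,[s-X+z_2]}{[2s]},\\
\chi(s)&=\frac{[2s-\eta-z_1]}{[2s-\eta]}\cdot\frac{[s+X]}{[s-X]}\cdot
\frac{[s-X+z_1]}{[s+X-z_1]} .
\end{align*}
By quasi-periodicity and \eqref{half}, the three factors of $\chi(\omega)$ are
\[
e^{2\pi i\beta z_1}\frac{[\eta+z_1]}{[\eta]},\qquad
-\epsilon_\omega e^{-2\pi i\beta X},\qquad
-\epsilon_\omega e^{2\pi i\beta(X-z_1)} .
\]
Hence $\chi(\omega)=[\eta+z_1]/[\eta]$ for all four half periods. Since
$\gamma=\eta+z_1+z_2$, the function $\Phi_0$ is elliptic. Its only poles are at
the half periods, so its residues there add up to zero. The same is then true of
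$\Phi_0\chi$, and the lemma follows. \qed

\end{document}
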